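# EMPIRICAL PAIR-COPULAS WITH A SHRINKING BANDWIDTH: WEAK CONVERGENCE IN ALL TREES OF A VINE

Claude

*Autonomous unpublished manuscript*

Hobæk Haff and Segers [*Comput. Statist. Data Anal.* **84** (2015) 1–13] estimated the pair-copulas of a simplified vine by a recursive kernel method. They conjectured that, in every tree, the estimator behaves like an empirical copula of the unobserved conditional transforms. A positive answer is known for a related estimator with one conditioning variable, under smoothness conditions that exclude the usual copula families. We show that, with a constant bandwidth, the conjecture is false already for a three-dimensional Clayton vine. We then show that it is true in all trees of any regular vine, once the bandwidth is shrunk near the boundary as in Omelka, Gijbels and Veraverbeke [*Ann. Statist.* **37** (2009) 3023–3058]. The convergence is uniform on the closed unit square, needs no sample splitting, and holds for normal, Student, Clayton, Gumbel and Frank pair-copulas. The remainder bound is nonasymptotic and allows the dimension to grow with the sample size. The results are applied to tests of conditional independence.

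**1. Introduction.** Let $\mathbf X=(X_1,\dots,X_d)$ be a random vector with continuous marginal distributions. For $D\subset\{1,\dots,d\}$ and $i\notin D$, write $U_{i|D}=F_{i|D}(X_i\mid \mathbf X_D)$, where $F_{i|D}$ is the conditional distribution function of $X_i$ given $\mathbf X_D$. A regular vine is a nested sequence of $d-1$ trees, in which each edge $e$ of tree $k$ carries a label $(i,j\mid D)$ with $|D|=k-1$ [see Joe (1996), Bedford and Cooke (2002) and Aas et al. (2009)]. The *simplifying assumption* for the edge $e$ says that

$$(U_{i|D},U_{j|D})\text{ is independent of }\mathbf X_D\text{ and is distributed according to a copula }C_e. \tag{1}$$

The function $C_e$ is called a pair-copula. If we drop the index $e$ and denote partial derivatives by subscripts, then (1) gives

$$U_{i|D\cup\{j\}}=C_v(U_{i|D},U_{j|D}),\qquad U_{j|D\cup\{i\}}=C_u(U_{i|D},U_{j|D}). \tag{2}$$

We need only one property of a regular vine: for $k\ge2$, each of the two variables attached to an edge of tree $k$ is produced, through (2), by an edge of tree $k-1$. The vine is taken as given, and we observe an independent sample $\mathbf X_1,\dots,\mathbf X_n$.

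In the first tree, $C_e$ is estimated at rate $n^{-1/2}$ by the empirical copula [see, e.g., Segers (2012)]. In the higher trees, the variables in (1) must first be estimated, and nonparametric estimates of them converge more slowly. Hobæk Haff and Segers (2015) replaced the derivatives in (2) by finite differences, with a bandwidth of order $n^{-1/3}$. Supported by simulations, they conjectured that the resulting *empirical pair-copula* nevertheless has the same first order expansion in all trees.

The closest earlier result is due to Portier and Segers (2018). They proved such an expansion, on compact subsets of the open unit square, for one conditioning variable and a doubly smoothed local linear estimator. Their conditional margins must have bounded derivatives in the covariate. In a vine, this rules out normal, Student, Clayton and Gumbel copulas in the first tree. Gijbels, Omelka and Veraverbeke (2015) and Neumeyer, Omelka and Hudecová (2019) obtained root-$n$ results when the covariate acts through a location–scale model. Petersen and Hansen (2021) treated smooth statistics of estimated conditional transforms under conditional independence. Nagler and Czado (2016) considered all trees, but for density estimation at nonparametric rates. To our knowledge, the conjecture has remained open beyond the second tree, and in the second tree for the families just named.

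Our first aim is to show that these families present a real obstacle. Their second order derivatives explode in the corners of the unit square, and a constant bandwidth $h$ then produces a bias of order at least $h$ in our example, even at the centre of the square (Theorem 3).

Our second aim is to remove this bias. Omelka, Gijbels and Veraverbeke (2009) met a corner bias when smoothing a single bivariate copula. They cured it by multiplying the bandwidth by the square root of the distance to the boundary. We insert their device into the recursion (2), and we also use it to define the metric in which errors are measured. In this metric, the mean squared error of the pseudo-observations grows only by a logarithmic factor from one tree to the next. This leads to the conjectured expansion in all trees (Theorem 2). The proof rests on a result for arbitrary estimators of conditional margins, which needs no entropy or smoothness condition on these estimators (Theorem 1).

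Section 2 describes the estimators and states the results. Section 3 deals with testing. All proofs of the theorems are in the Appendices. The paper is theoretical and contains no simulation study.

**2. Nonparametric estimators of the pair-copulas.** By the *normalized ranks* of $n$ numbers we mean their ranks divided by $n+1$, with ties broken by the index. In the first tree, the pseudo-observations are the normalized ranks of the data.

2.1. *Constant bandwidth.* Suppose that pseudo-observations $(\hat U_t,\hat V_t)$, $t=1,\dots,n$, of $(U_{i|D},U_{j|D})$ are available for the edge $e=(i,j\mid D)$. The empirical pair-copula is

$$\hat C_e(u,v)=\frac1n\sum_{t=1}^n\mathbb I\{\hat U_t\le u,\hat V_t\le v\}. \tag{3}$$

Given windows $I_t\subset\{1,\dots,n\}$, the value of $U_{i|D\cup\{j\}}$ for observation $t$ is estimated by

$$\check W_t=\frac1{|I_t|}\sum_{s\in I_t}\mathbb I\{\hat U_s\le\hat U_t\}, \tag{4}$$

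and $U_{j|D\cup\{i\}}$ is treated symmetrically. These raw values, or their normalized ranks, are passed to the next tree. The finite differences of Hobæk Haff and Segers (2015) correspond to

$$I_t=\{s:|\hat V_s-\hat V_t|\le h\}. \tag{5}$$

2.2. *Shrinking bandwidth.* We replace (5) by

$$I_t=\{s:|\hat V_s-\hat V_t|\le h\,b(\hat V_t)\}\qquad\text{with } b(w)=\sqrt{w(1-w)}, \tag{6}$$

and we always pass on the normalized ranks of (4). Within a factor $\sqrt2$, $b$ is the shrinking function of Omelka, Gijbels and Veraverbeke (2009). It defines the metric

$$\varrho(x,y)=\Big|\int_x^y\frac{dw}{b(w)}\Big|=2\,\big|\arcsin\sqrt x-\arcsin\sqrt y\big|\le\pi$$

on $[0,1]$. The corner condition of that paper asks that $C$ have second order derivatives on $(0,1)^2$, which we take to be continuous, with

$$|C_{uu}|\le\frac K{b(u)^2},\qquad |C_{vv}|\le\frac K{b(v)^2},\qquad C_{uv}\le\frac K{b(u)b(v)}. \tag{7}$$

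In a vine, the derivatives $C_u$ and $C_v$ become arguments of the next copula. We therefore measure their changes in the metric $\varrho$ as well, and strengthen (7) to

$$|C_{uu}|\le\frac{K\,b(C_u)}{b(u)^2},\qquad |C_{vv}|\le\frac{K\,b(C_v)}{b(v)^2},\qquad C_{uv}\le\frac{K\min\{b(C_u),b(C_v)\}}{b(u)b(v)}. \tag{8}$$

Appendix D verifies (8) for the normal, Student, Clayton, Gumbel and Frank families, their rotations and their finite mixtures.

2.3. *Main results.* For a sample $(U_t,V_t)$ from a copula $C$, put

$$\mathbb B_n(u,v)=\frac1{\sqrt n}\sum_{t=1}^n[\mathbb I\{U_t\le u,V_t\le v\}-C(u,v)],$$

$$\mathbb L_n(u,v)=\mathbb B_n(u,v)-C_u(u,v)\mathbb B_n(u,1)-C_v(u,v)\mathbb B_n(1,v).$$

Here $C_u=0$ for $u\in\{0,1\}$, and likewise for $C_v$. We write $\mathbb L_{n,e}$ for this process when it is computed from the unobserved sample of $(U_{i|D},U_{j|D})$. For $a\in\mathbb R^n$, let $\|a\|^2=n^{-1}\sum_ta_t^2$. Throughout, $n\ge3$, and $c$ denotes a constant that depends only on $K$ and may change from line to line.

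The first theorem concerns a covariate $Z$ with values in any measurable space.

THEOREM 1. *Let $(U_t,V_t,Z_t)$, $t=1,\dots,n$, be independent and identically distributed. Suppose that $(U_t,V_t)$ is independent of $Z_t$ and follows a copula $C$ satisfying (7). Let $\check U\in[0,1]^n$ be a function of $(U_s,Z_s)_{s\le n}$, let $\check V\in[0,1]^n$ be a function of $(V_s,Z_s)_{s\le n}$, and let $a\in[0,\infty)^n$ be a function of $(Z_s)_{s\le n}$. Let $\hat C$ be given by (3), with the normalized ranks of $\check U$ and $\check V$. Fix $\lambda\in[\log n,n]$ and put $\varepsilon=\|a\|+(\lambda/n)^{1/2}$. Outside an event of probability at most $ce^{-6\lambda}$, the inequalities*

$$\varrho(\check U_t,U_t)\le a_t,\qquad\varrho(\check V_t,V_t)\le a_t,\qquad t=1,\dots,n, \tag{9}$$

*imply*

$$\sup_{[0,1]^2}\big|\sqrt n(\hat C-C)-\mathbb L_n\big|\le c\big(\sqrt{\lambda\varepsilon}+\sqrt n\,\varepsilon^2\big).$$

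THEOREM 2. *Suppose that (1) and (8) hold, with the same $K$, for all edges in the first $k$ trees of a regular vine. Let $\hat C_e$ be computed with the windows (6), where $1/n\le h\le1/2$. Assume $\lambda=\log(nd)\le n$, and put*

$$\varepsilon_k^2=(c\log n)^{k-1}\Big(h^2+\frac\lambda{nh}\Big).$$

*Then, with probability at least $1-c/n$, all edges $e$ in these trees satisfy*

$$\sup_{[0,1]^2}\big|\sqrt n(\hat C_e-C_e)-\mathbb L_{n,e}\big|\le c\big(\sqrt{\lambda\varepsilon_k}+\sqrt n\,\varepsilon_k^2\big). \tag{10}$$

For fixed $d$, Donsker's theorem and the continuous mapping theorem give the conjectured limit.

COROLLARY 1. *Fix a regular vine in which all edges satisfy (1) and (8), and let $h\asymp n^{-\beta}$ with $1/4<\beta<1/2$. Then the processes $\sqrt n(\hat C_e-C_e)$ converge weakly in $\ell^\infty([0,1]^2)$, jointly over all edges, to*

$$G_e(u,v)=B_e(u,v)-(C_e)_u(u,v)B_e(u,1)-(C_e)_v(u,v)B_e(1,v).$$

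*The $B_e$ are centered and jointly Gaussian, with the covariances of the indicators $\mathbb I\{U_{i|D}\le u,U_{j|D}\le v\}$.*

REMARK. For $h=(\lambda/n)^{1/3}$, the right-hand side of (10) is at most $c\,(c\log n)^{k-1}\lambda^{2/3}n^{-1/6}$. For fixed $k$, it tends to zero if $\log d\le n^{1/4-\eta}$ for some $\eta>0$. If $d$ is polynomial in $n$, it tends to zero for all $k\le\log n/(7\log\log n)$. For the first tree, high-dimensional expansions were obtained by Bücher and Pakzad (2024).

The last theorem shows that the shrinking cannot be omitted.

THEOREM 3. *Let $d=3$, $C_{12}(u,v)=C_{23}(u,v)=uv/(u+v-uv)$ and $C_{13|2}(u,v)=uv$. Let $\hat C$ be the estimator of $C_{13|2}$ with the windows (5) and $h\to0$, computed either from the raw values (4) or from their ranks divided by $n+1$. Ties may be kept or broken by the index.*

(i) *If $nh^2\to\infty$, there is $c_0>0$ such that, with probability tending to one,*

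$$\hat C(\tfrac12,\tfrac12)-\hat C(\tfrac12,1)\hat C(1,\tfrac12)\ge c_0h.$$

*In particular, $\sqrt n\sup|\hat C-C_{13|2}|\to\infty$ in probability.*

(ii) *If $nh^2$ is bounded and ties are kept, then $\sqrt n(\hat C-C_{13|2})$ has a jump whose size is bounded away from zero. It therefore has no continuous weak limit.*

REMARK. The three copulas in Theorem 3 satisfy (8); the first two are Clayton copulas with parameter one. For $h\asymp n^{-1/3}$, the windows (5) thus give an inconsistent limit theory, while the windows (6) give Corollary 1. The reason is that the conditional distribution changes substantially across any window that reaches the corner. This affects a fraction of order $h$ of the observations under (5), and of order $h^2$ under (6).

**3. Tests of conditional independence.** Under (1), $X_i$ and $X_j$ are conditionally independent given $\mathbf X_D$ if and only if $C_e(u,v)=uv$. Such hypotheses are tested when a vine is pruned. Consider

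$$\mathrm{KS}_n=\sqrt n\sup_{u,v}|\hat C_e(u,v)-uv|.$$

Let $q_n$ be the $(1-\alpha)$-quantile of the same statistic for two independent, uniformly distributed rank vectors.

COROLLARY 2. *Under the conditions of Corollary 1, $P(\mathrm{KS}_n>q_n)$ tends to $\alpha$ if $C_e$ is the independence copula, and to one otherwise. In the model of Theorem 3, with the windows (5), $h\to0$ and $nh^2\to\infty$, it tends to one although the hypothesis is true.*

PROOF. Apply Theorem 1 with $a=0$ to independent uniform samples. Together with Corollary 1, this shows that, under the hypothesis, $\mathrm{KS}_n$ and the statistic defining $q_n$ both converge in distribution to $\sup|G_e|$. As the supremum of a nondegenerate centered Gaussian process with continuous paths, this variable has a continuous distribution. This gives the level and shows that $q_n$ is bounded. The other claims follow from Corollary 1 and Theorem 3(i). □

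## APPENDIX A: PROOF OF THEOREM 1

We call an event *negligible* if its probability is at most $ce^{-6\lambda}$. Each exponential inequality below is applied at level $2e^{-8\lambda}$, for at most $cn^2$ choices of indices. As $\lambda\ge\log n$, the union of the exceptional events is negligible. We often use the following form of Bernstein's inequality: at this level, a sum of independent $[0,1]$-valued variables is at most twice its mean plus $c\lambda$.

Let $\Gamma=\{r/(n+1):0\le r\le n+1\}$. Let $x^{-a}$ and $x^{+a}$ be the endpoints of the interval $\{y\in[0,1]:\varrho(x,y)\le a\}$.

**A.1. Three lemmas.**

LEMMA A.1. *Let $x,y,p,p_1,\dots,p_m\in[0,1]$, and let $\bar p$ be the average of the $p_s$.*

(i) *$|b(x)-b(y)|\le\varrho(x,y)/2$ and $|x-y|\le\varrho(x,y)b(x)+\varrho(x,y)^2$.*

(ii) *If $|x-y|\le ab(x)+a^2$, then $\varrho(x,y)\le2\pi a$.*

(iii) *$\varrho(\bar p,p)\le2\pi\{m^{-1}\sum_s\varrho(p_s,p)^2\}^{1/2}$.*

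(iv) *The average $\bar\xi$ of independent Bernoulli$(p_s)$ variables satisfies $\varrho(\bar\xi,\bar p)\le c(\lambda/m)^{1/2}$ with probability at least $1-2e^{-8\lambda}$.*

PROOF. Write $x=\sin^2(\varphi/2)$ and $y=\sin^2(\psi/2)$ with $\varphi,\psi\in[0,\pi]$. Then $\varrho(x,y)=|\varphi-\psi|$ and $dx/d\varphi=b(x)=\frac12\sin\varphi$, which gives (i). Further,

$$|x-y|=\sin\frac{\varphi+\psi}2\,\Big|\sin\frac{\varphi-\psi}2\Big|\ge\frac{\varrho(x,y)}\pi\max\Big\{b(x),\frac{\varrho(x,y)}\pi\Big\},$$

which gives (ii). For (iii), average (i) over $s$ and apply (ii). For (iv), the variance of $m\bar\xi$ is at most $mb(\bar p)^2$, so Bernstein's inequality and (ii) apply. □

LEMMA A.2. *Put $H(x|y)=C_v(x,y)$. Under (7), for $x,x'\in[0,1]$ and $y,y'\in(0,1)$,*

$$|H(x'|y')-H(x|y)|\le c\min\Big\{1,\frac{\varrho(x,x')+\varrho(y,y')}{b(y)}\Big\}.$$

*Under (8), the same bound holds for $\varrho(H(x'|y'),H(x|y))$. Symmetric statements hold for $C_u$.*

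PROOF. By (7), the functions $H(x|\cdot)$ are locally equicontinuous, and $\int_0^1H(x|y)\,dy=x$. Hence $H(\cdot|y)$ is continuous at $0$ and $1$, and we may take $x,x'\in(0,1)$. We may also assume $\varrho(y,y')\le b(y)$, since otherwise the bound is trivial. Then $b\ge b(y)/2$ between $y$ and $y'$.

In the angular coordinates of the previous proof, the partial derivatives of $H$ are $b(u)C_{uv}$ and $b(v)C_{vv}$. By (7), both are at most $K/b(v)$ in absolute value, and integration gives the first claim. Under (8), the same bound holds for the derivatives of $\int_0^H\{b(w)+\eta\}^{-1}dw$, for every $\eta>0$. Integrate and let $\eta\to0$. □

LEMMA A.3. *In the setting of Theorem 1, let $\hat U$ be the normalized ranks of $\check U$. Outside a negligible event, the first inequality in (9), for all $t$, implies $\varrho(\hat U_t,U_t)\le a_t+c\varepsilon$ for all $t$.*

PROOF. For $x\in\Gamma$, put $N^\pm(x)=n^{-1}\sum_s\mathbb I\{U_s\le x^{\pm a_s}\}$. Given $(Z_s)$, the summands are independent, with means $x^{\pm a_s}$. By Lemma A.1(iii) and (iv), $\varrho(N^\pm(x),x)\le c\varepsilon$ for all $x\in\Gamma$, outside a negligible event.

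Let $x<x'$ be neighbours in $\Gamma$ with $x\le\check U_t\le x'$. By (9), the rank of $\check U_t$ lies almost surely between $nN^-(x)$ and $nN^+(x')$. Points at distance at most $1/n$ are at $\varrho$-distance at most $cn^{-1/2}$. Hence $\varrho(\hat U_t,\check U_t)\le c\varepsilon$. □

**A.2. The expansion.** By Lemma A.3, we may replace $a_t$ by $\min(\pi,a_t+c\varepsilon)$ and assume that (9) holds for the normalized ranks $\hat U$ and $\hat V$. The new vector is still a function of $(Z_s)$, and $\|a\|\le c\varepsilon$.

STEP 1. Fix $(u,v)\in\Gamma^2$, and put

$$\Delta_t=\mathbb I\{\hat U_t\le u\}-\mathbb I\{U_t\le u\},\qquad\Delta_t'=\mathbb I\{\hat V_t\le v\}-\mathbb I\{V_t\le v\}.$$

Then

$$\sqrt n(\hat C-C)(u,v)=\mathbb B_n(u,v)+\frac1{\sqrt n}\sum_t\big[\Delta_t\mathbb I\{V_t\le v\}+\Delta_t'\mathbb I\{U_t\le u\}+\Delta_t\Delta_t'\big]. \tag{11}$$

By (9), $|\Delta_t|\le J_t=\mathbb I\{\varrho(U_t,u)\le a_t\}$ and $|\Delta'_t|\le J_t'=\mathbb I\{\varrho(V_t,v)\le a_t\}$. Given $(Z_s)$, the pairs $(J_t,J_t')$ are independent. Lemma A.1(i) and the bound on $C_{uv}$ in (7) give

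$$E[J_t\mid(Z_s)]\le2\{a_tb(u)+a_t^2\},\qquad E[J_tJ_t'\mid(Z_s)]\le4Ka_t^2. \tag{12}$$

Consequently, outside a negligible event,

$$\sum_tJ_t\le cn\varepsilon,\qquad\sum_t|\Delta_t\Delta_t'|\le cn\varepsilon^2. \tag{13}$$

STEP 2. If $u\in\{0,1\}$, all $\Delta_t$ vanish. Otherwise, write

$$\sum_t\Delta_t\mathbb I\{V_t\le v\}=C_u(u,v)\sum_t\Delta_t+R_1+R_2,$$

where

$$R_1=\sum_t\Delta_t[\mathbb I\{V_t\le v\}-C_u(U_t,v)],\qquad R_2=\sum_t\Delta_t[C_u(U_t,v)-C_u(u,v)].$$

As the $\hat U_t$ are normalized ranks, $\sum_t\Delta_t=-\sqrt n\,\mathbb B_n(u,1)+O(1)$. This way of disposing of the first order term also underlies Gijbels, Omelka and Veraverbeke (2015) and Portier and Segers (2018).

For $R_1$, we condition on the whole sample $(U_s,Z_s)_{s\le n}$, an idea used by Shah and Peters (2020) for products of regression residuals. The $\Delta_t$ are then fixed, and the brackets in $R_1$ are independent and centered. Hoeffding's inequality and (13) give

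$$|R_1|\le2\Big(\lambda\sum_t\Delta_t^2\Big)^{1/2}\le c\sqrt{n\lambda\varepsilon}.$$

By Lemma A.2, $|R_2|\le c\sum_tJ_t\min\{1,a_t/b(u)\}$. By (12), the last sum has conditional mean at most $4\sum_ta_t^2$ given $(Z_s)$. Therefore $|R_2|\le cn\varepsilon^2$.

The term of (11) containing $\Delta'_t\mathbb I\{U_t\le u\}$ is handled symmetrically. Together with (13), this proves the assertion on $\Gamma^2$.

STEP 3. For arbitrary $(u,v)$, let $(u',v')$ be the largest point of $\Gamma^2$ below it. The function $\hat C$ takes the same value at both points, and $C$ changes by at most $2/n$.

Outside a negligible event, no interval between neighbours in $\Gamma$ contains more than $c\lambda$ of the $U_t$ or of the $V_t$. Hence $\mathbb B_n$ and its two margins change by at most $c\lambda/\sqrt n$. Bernstein's inequality also gives

$$|\mathbb B_n(u',1)|\le c\{b(u')\sqrt\lambda+\lambda/\sqrt n\}.$$

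For $0<u'<1$, Lemma A.2 gives $|C_u(u,v)-C_u(u',v')|\le c\min\{1,n^{-1/2}/b(u')\}$. For $u'\in\{0,1\}$, we have $\mathbb B_n(u',1)=0$. The same holds for $C_v$. Thus $\mathbb L_n$ changes by at most $c\lambda/\sqrt n\le c\sqrt n\,\varepsilon^2$, and the proof is complete. □

## APPENDIX B: PROOF OF THEOREM 2

**B.1. Passing from one tree to the next.** Consider the setting of Theorem 1, with $C$ satisfying (8). Let $\hat U$ and $\hat V$ be the normalized ranks, let $\check W$ be given by (4) and (6), and put $W_t=H(U_t|V_t)$.

LEMMA B.1. *There is a vector $a'$, which is a function of $(V_s,Z_s)_{s\le n}$ only, such that the following holds outside a negligible event. We have*

$$\|a'\|^2\le c(\|a\|^2+h^2)\log n+\frac{c\lambda}{nh},$$

*and, if $\varrho(\hat U_t,U_t)\le a_t$ and $\varrho(\hat V_t,V_t)\le a_t$ for all $t$, then $\varrho(\check W_t,W_t)\le a_t'$ for all $t$.*

PROOF. Put $m_t=|I_t|$ and

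$$\delta_t=\min\Big\{1,\frac{a_t+h}{b(V_t)}\Big\},\qquad a_t'=c\Big[\delta_t+\Big(\frac1{m_t}\sum_{s\in I_t}\delta_s^2\Big)^{1/2}+\Big(\frac\lambda{m_t}\Big)^{1/2}\Big].$$

These quantities, and the windows themselves, are measurable with respect to the $\sigma$-field $\mathcal G$ generated by $(V_s,Z_s)_{s\le n}$.

STEP 1. For $x\in\Gamma$, define

$$M_t^\pm(x)=\frac1{m_t}\sum_{s\in I_t}\mathbb I\{U_s\le x^{\pm a_s}\},\qquad\mu_t^\pm(x)=\frac1{m_t}\sum_{s\in I_t}H(x^{\pm a_s}|V_s).$$

Given $\mathcal G$, the $U_s$ are independent, with distribution functions $H(\cdot|V_s)$. By Lemma A.1(iv), outside a negligible event,

$$\varrho(M_t^\pm(x),\mu_t^\pm(x))\le c(\lambda/m_t)^{1/2}\qquad\text{for all $t$ and all }x\in\Gamma. \tag{14}$$

Now assume the bounds on $\hat U$ and $\hat V$, and take $x=\hat U_t\in\Gamma$. Almost surely, $M_t^-(x)\le\check W_t\le M_t^+(x)$.

For $s\in I_t$, Lemma A.1(ii) gives $\varrho(\hat V_s,\hat V_t)\le2\pi h$. This is where the shrinking enters: all windows have radius of order $h$ in the metric $\varrho$. Apply Lemma A.2 twice, first with $y=V_s$ and then with $y=V_t$:

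$$\varrho\big(H(x^{\pm a_s}|V_s),H(x|\hat V_s)\big)\le c\delta_s,\qquad\varrho\big(H(x|\hat V_s),H(U_t|V_t)\big)\le c\delta_t.$$

By Lemma A.1(iii) and (14), both $M_t^-(x)$ and $M_t^+(x)$ lie within $\varrho$-distance $a_t'$ of $W_t$. So does $\check W_t$.

STEP 2. It remains to bound $\|a'\|$. Since $h\le1/2$, the half of the window that points towards $1/2$ lies in $(0,1)$. Hence $m_t\ge nh\,b(\hat V_t)$.

By convexity, $1/b(y)$ is at most the average of $1/b$ over the interval of length $1/(n+1)$ centered at $y$. As $\int_0^1dw/b(w)=\pi$, we get

$$\frac1n\sum_t\frac1{m_t}\le\frac c{nh}.$$

Next fix $s$. If $s\in I_t$, then $\hat V_t$ lies in an interval of $\varrho$-length at most $4\pi h$ around $\hat V_s$. Bound the two outermost terms by one, and the others by the same convexity argument. This gives

$$\sum_{t:\,s\in I_t}\frac1{m_t}\le2+\frac{n+1}{nh}\,4\pi h\le c.$$

It follows that $\|a'\|^2\le c\|\delta\|^2+c\lambda/(nh)$.

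Finally, given $(Z_s)$, the $V_t$ are independent and uniform. Since $a_t+h\ge1/n$,

$$E[\delta_t^2\mid(Z_s)]=\int_0^1\min\Big\{1,\frac{(a_t+h)^2}{v(1-v)}\Big\}dv\le c(a_t+h)^2\log n.$$

Hence $\|\delta\|^2\le c(\|a\|^2+h^2)\log n+c\lambda/n$ outside a negligible event. □

**B.2. Induction over the trees.** The estimator depends only on ranks, so we may take the margins of $\mathbf X$ to be uniform. By induction, the pseudo-observations of $U_{i|D}$ are a function of the sample of $(X_i,\mathbf X_D)$. Since $X_i$ is almost surely the conditional $U_{i|D}$-quantile given $\mathbf X_D$, they are also a function of the sample of $(U_{i|D},\mathbf X_D)$. Thus, for each edge $(i,j\mid D)$, the measurability assumptions of Theorem 1 hold with $Z=\mathbf X_D$.

To each edge of tree $l\le k$ we attach a vector $a$, depending only on the sample of $\mathbf X_D$, such that (9) holds for the raw values and $\|a\|^2\le e_l^2$. In the first tree, take $\check U=U$, $\check V=V$ and $a=0$.

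Given such a vector for an edge $(i,j\mid D)$, apply Lemma A.3 and then Lemma B.1. We obtain a bound $a'$ for the raw values of $U_{i|D\cup\{j\}}$. It depends only on the sample of $\mathbf X_{D\cup\{j\}}$, which is the conditioning sample of any edge that uses this variable. The other variable in (2) is treated symmetrically. For an edge of tree $l+1$, take the coordinatewise maximum of the bounds for its two variables. We may therefore choose

$$e_1=0,\qquad e_{l+1}^2=c\Big(e_l^2+\frac\lambda n+h^2\Big)\log n+\frac{c\lambda}{nh}.$$

With a larger constant in the definition of $\varepsilon_k$, this gives $e_l\le\varepsilon_k$ for all $l\le k$. Also $\lambda/n\le\varepsilon_k^2$, so Theorem 1 yields (10).

We have discarded a bounded number of negligible events for each of at most $d^2$ edges. Their total probability is at most $cd^2e^{-6\lambda}\le c/n$. □

## APPENDIX C: PROOF OF THEOREM 3

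Take uniform margins, and write $Z=X_2$, $U=U_{1|2}$ and $V=U_{3|2}$. These three variables are independent and uniform. Relabel the observations so that $Z_1<\dots<Z_n$, and put $Z_0=0$. The windows are $I_t=\{s:|s-t|\le m\}$, where $m=\lfloor(n+1)h\rfloor$. Let $\check U_t$ and $\check V_t$ be the raw values (4), and let $\hat U_t$ and $\hat V_t$ be the pseudo-observations used in (3).

**C.1. Small bandwidths.** For $m<t\le n-m$, the value $\check U_t$ is one of $2m+1$ numbers. Hence at least $(n-2m)/(2m+1)$ of these values coincide. If $m=O(\sqrt n)$ and ties are kept, $\hat C(\cdot,1)$ has a jump of order at least $n^{-1/2}$. This proves (ii).

**C.2. Large bandwidths.** Let $nh^2\to\infty$, and put $\ell=(\log n)^2$. By the exponential tails of uniform spacings, with probability tending to one,

$$\frac12\le\frac{n(Z_t-Z_s)}{t-s}\le2\qquad\text{whenever }0\le s,\ s+\ell\le t\le n. \tag{15}$$

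We argue conditionally on $(Z_s)$ satisfying (15). All bounds are uniform over such samples.

STEP 1. Here $H(x|z)=\{1+z(1/x-1)\}^{-2}$. Put $\zeta(u)=u^{-1/2}-1$ and $r_{st}=Z_s/Z_t$. Then $H(X_{t1}|Z_s)=\{1+r_{st}\zeta(U_t)\}^{-2}$. Define

$$g_t(u)=\frac1{|I_t|}\sum_{s\in I_t}\{1+r_{st}\zeta(u)\}^{-2},\qquad
\eta_t=\frac1{|I_t|}\Big(1+\sup_x\Big|\sum_{s\in I_t\setminus\{t\}}[\mathbb I\{X_{s1}\le x\}-H(x|Z_s)]\Big|\Big).$$

We have $|\check U_t-g_t(U_t)|\le\eta_t$, and symmetrization with Doob's inequality gives $E\eta_t^2\le c/m$. In the same way, $|\check V_t-g_t(V_t)|\le\eta_t'$, with the same function $g_t$. The pair $(\eta_t,\eta_t')$ is independent of $(U_t,V_t)$.

We need three properties of $g_t$ for large $n$.

(a) *For all $t$, $\sup_u|g_t(u)-u|\le\min(1,cm/t)$.* For $t>8m$, (15) gives $|r_{st}-1|\le4m/t\le1/2$ on $I_t$, and the derivative of $(1+r\zeta)^{-2}$ in $r$ is at most $2/r$ in absolute value. For smaller $t$, the bound is trivial.

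(b) *For $t\ge\ell$, $g_t'\ge c^{-1}\min(1,t/m)$.* By (15), at least $\min(t,m)$ indices in $I_t$ have $r_{st}\in[1/2,8]$. For such an $r$, the derivative of the summand in $u$ is $r(1+\zeta)^3/(1+r\zeta)^3\ge1/64$.

(c) *There is $\kappa\in(0,1)$ such that $g_t(3/4)\le1/4$ for $\ell\le t\le\kappa m$.* The indices $s\le\sqrt\kappa\,m$ form a fraction at most $\sqrt\kappa$ of $I_t$. All others have $r_{st}\ge1/(4\sqrt\kappa)$. So a small $\kappa$ will do.

STEP 2. Put $\gamma_0=m^{-1/2}+h\log(1/h)$. Then $\gamma_0^2=o(h)$, and we choose $\gamma$ with $\gamma_0=o(\gamma)$ and $\gamma^2=o(h)$. By (a), for every $x$,

$$E\Big|\frac1n\sum_t\mathbb I\{\check U_t\le x\}-x\Big|\le n^{-1/2}+\frac2n\sum_t\{\min(1,cm/t)+E\eta_t\}\le c\gamma_0.$$

Apply this at $x=\frac12\pm\gamma$, and put $A_t=\mathbb I\{\hat U_t\le\frac12\}$. For each version of the estimator, with probability tending to one,

$$\mathbb I\{\check U_t\le\tfrac12-\gamma\}\le A_t\le\mathbb I\{\check U_t\le\tfrac12+\gamma\}\quad\text{for all }t, \tag{16}$$

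and the average of the $A_t$ is within $2\gamma$ of $\frac12$. The same holds for $B_t=\mathbb I\{\hat V_t\le\frac12\}$.

Let $A_t^0=\mathbb I\{U_t\le\frac12\}$, $B_t^0=\mathbb I\{V_t\le\frac12\}$ and $P_t=(A_t-A_t^0)(B_t-B_t^0)$. The left-hand side of the inequality in (i) equals

$$\frac1n\sum_t(A_t-\tfrac12)(B_t^0-\tfrac12)+\frac1n\sum_t(A_t^0-\tfrac12)(B_t-B_t^0)+\frac1n\sum_tP_t+O_P(\gamma^2).$$

The samples $(U_t)$ and $(V_t)$ are independent. Conditioning on one of them shows that each of the first two terms is $O_P(n^{-1/2})=o_P(h)$. It remains to bound $\sum_tP_t$ from below by a positive multiple of $m$.

STEP 3. Suppose that (16) holds for both coordinates and that $P_t=-1$. By symmetry, let $A_t=1$, $B_t=0$ and $V_t\le\frac12<U_t$. Then

$$g_t(U_t)-g_t(V_t)\le2\gamma+\eta_t+\eta_t'.$$

For $t\ge\ell$, property (b) shows that $U_t$ and $V_t$ both lie within $c(\gamma+\eta_t+\eta_t')\max(1,m/t)$ of $\frac12$. This has probability at most $\min\{1,c\gamma^2\max(1,m/t)^2\}$. Summing over $t$, the number of negative $P_t$ is

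$$O_P(\ell+\gamma m+n\gamma^2)=o_P(m).$$

On the other hand, by (c) and (16), $P_t=1$ whenever $\ell\le t\le\kappa m$, $U_t,V_t\in(\frac12,\frac34]$ and $\eta_t,\eta_t'\le\frac18$. By the law of large numbers and Markov's inequality, there are $\kappa m/16+o_P(m)$ such indices. Hence $\sum_tP_t\ge\kappa m/16-o_P(m)$, which proves the inequality in (i). Its left-hand side is at most $3\sup|\hat C-C_{13|2}|$, and $\sqrt n\,h\to\infty$. □

## APPENDIX D: VERIFICATION OF (8) FOR SOME FAMILIES OF COPULAS

Condition (8) is preserved under reflections, because $b(1-w)=b(w)$, and under finite mixtures, because $b$ is concave. The families below are exchangeable. With $w=C_v(u,v)$, it therefore suffices to prove

$$b(v)^2|C_{vv}|\le c\,b(w),\qquad b(u)^2b(v)^2C_{uv}^2\le c\,b(w)^2. \tag{17}$$

Constants may now depend on the parameters of the family. A sufficient condition for (17) is

$$b(v)^2|C_{vv}|\le c\,b(w)^2,\qquad b(u)^2C_{uv}\le c\,b(w)^2. \tag{18}$$

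Indeed, by symmetry (18) also gives $b(v)^2C_{uv}\le c$, and we multiply the two bounds on $C_{uv}$.

**Frank and independence copulas.** The density is positive and continuously differentiable on the closed square. Hence $b(w)\asymp b(u)$. As $C_{vv}$ vanishes at $u=0$ and $u=1$, we also have $|C_{vv}|\le c\min(u,1-u)$. This gives (18).

**Clayton copula.** For $\theta>0$, $w=(1+\xi)^{-1-1/\theta}$ with $\xi=v^\theta(u^{-\theta}-1)$. We have

$$\Big|\frac{dw}{d\log\xi}\Big|\le\Big(1+\frac1\theta\Big)b(w)^2,\qquad\frac{\partial\log\xi}{\partial v}=\frac\theta v,\qquad\Big|\frac{\partial\log\xi}{\partial u}\Big|\le\frac{\max(1,\theta)}{b(u)^2},$$

and (18) follows.

**Student copula.** Let $t_\nu$ and $f_\nu$ be the Student distribution function and density, and put $x=t_\nu^{-1}(u)$, $y=t_\nu^{-1}(v)$. Then $w=t_{\nu+1}(z)$, where

$$z=\Big(\frac{\nu+1}{1-\rho^2}\Big)^{1/2}\frac{x-\rho y}{\sqrt{\nu+y^2}}.$$

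We have $f_\nu(x)\asymp b(u)^2/(1+|x|)$, and similarly for $f_\nu(y)$ and $f_{\nu+1}(z)$. Condition (18) follows from the chain rule and the bounds

$$\Big|\frac{\partial z}{\partial y}\Big|\le c\,\frac{1+|z|}{1+|y|},\qquad\frac{\partial z}{\partial x}\le\frac c{1+|y|}\le c\,\frac{1+|z|}{1+|x|}.$$

**Normal copula.** Put $x=\Phi^{-1}(u)$, $y=\Phi^{-1}(v)$ and $z=(x-\rho y)/\sqrt{1-\rho^2}$, so that $w=\Phi(z)$. Mills' ratio gives $\phi(x)\asymp(1+|x|)b(u)^2$. Hence

$$|C_{vv}|\le c\,\frac{\phi(z)}{\phi(y)}\le c\,\frac{(1+|z|)b(w)^2}{b(v)^2}\le c\,\frac{b(w)}{b(v)^2}.$$

Further, $C_{uv}\le c\phi(z)/\phi(x)$ and, by symmetry, $C_{uv}\le c/\phi(y)$. Multiply these bounds and use $1+|z|\le c(1+|x|)(1+|y|)$ to obtain (17).

**Gumbel copula.** For $\theta\ge1$, put $x=-\log u$, $y=-\log v$, $A=(x^\theta+y^\theta)^{1/\theta}$, $\tau=(x/A)^\theta$ and $S=A+\theta-1$. Then $w=e^{-g}$, with

$$g=A-y+(\theta-1)\log(A/y).$$

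Since $y/A=(1-\tau)^{1/\theta}\le1-\tau/\theta$, we have $\tau S\le\theta g$. Differentiation gives $x\,\partial g/\partial x=\tau S$ and $y\,\partial g/\partial y=A-y-\tau S$. As $vy\ge b(v)^2$,

$$b(v)^2|C_{vv}|\le\theta wg\le c\,b(w).$$

Write $C_u=w'=e^{-g'}$, so that $(1-\tau)S\le\theta g'$ by symmetry. We have

$$C_{uv}=\frac{w\tau S}{ux}=\frac{w'(1-\tau)S}{vy}.$$

Use $ux\ge b(u)^2(1+x)/2$, its analogue for $v$, and $S\le\theta(1+x)(1+y)$. As $w'g'\le1$, we obtain

$$b(u)^2b(v)^2C_{uv}^2\le4\theta\,ww'\tau(1-\tau)S\le4\theta^2w\min(g,1)\le c\,b(w)^2,$$

which is (17).
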